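\documentclass[11pt,nofootinbib,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\bL{\mathbf{L}}
\def\bQ{\mathbf{Q}}
\def\bA{\mathbb{A}}
\def\fp{\operatorname{f.p.}}

\begin{document}

\title{Mass formulas for even-dimensional multi-NUT spacetimes in general higher-curvature gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lorentzian Taub-NUT black hole admits a first law in which the NUT parameter varies
freely. In higher dimensions and in higher-curvature theories, however, the extra conjugate
pair has been found one solution at a time, from thermodynamic consistency. We derive the
first law in every even dimension, for every Lagrangian polynomial in the Riemann tensor,
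with any number of NUT parameters $n_i$ and with electric and magnetic Maxwell fields. It
holds for all solutions of NUT form with a nondegenerate horizon and a falloff of
Fefferman-Graham type, whether or not they are known explicitly. Every quantity is defined
geometrically. The Misner potentials are $1/(8\pi n_i)$ in all these theories, and the Misner
charges are finite parts of Noether-charge fluxes that make sense over any product of K\"ahler
manifolds. We also obtain the differential and integral mass formulas in closed form for
dyonic Taub-NUT black holes in Lovelock gravity of arbitrary order, and for Einstein-AdS
black holes with unequal NUT parameters. Finally, we extend the mass formulas with the
secondary hair $J_n=Mn$ to all Lovelock orders.
\end{abstract}

\maketitle

\section{Introduction}

The Taub-NUT spacetime \cite{Taub,NUT} is a demanding test of black hole thermodynamics. If
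its Misner strings are kept and time is not made periodic, the NUT parameter $n$ is
independent of the horizon radius, and the first law needs a new term. Three kinds of
proposal have been developed in four dimensions. The first keeps the usual mass $M$ and adds
the secondary hair $J_n=Mn$ \cite{WW19}. The second also keeps $M$, and adds a Misner charge
$\cN$ with potential $\psi=1/(8\pi n)$ \cite{HKM,BGK}. This charge is a Komar integral over
tubes around the strings \cite{BGHK}. The third modifies the mass \cite{AE,LLM}.

Higher dimensions were first treated by Wu and Wu \cite{WW22}, who derived the multi-hair
mass formulas for Taub-NUT-AdS in all even dimensions, and for unequal NUT parameters when
the cosmological constant vanishes. They later added an electric charge \cite{WW23}. There
they noted that the Komar integrals diverge for $D>4$, and named multi-NUT spacetimes and
modified gravity as open directions. The closest results to ours are two recent ones. Diez
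\cite{Diez} found the pair $(\psi,\cN)$ for neutral solutions of Gauss-Bonnet gravity with one
NUT parameter, by assuming $\psi=\psi(n)$ and integrating the first law. He left a geometric
definition of $\cN$, the full Lovelock theory and Maxwell fields to future work. Chen, Liu
and L\"u \cite{CLL} treated cubic terms to first order in four dimensions. They fixed the mass
and NUT charge through a Maxwell relation and the Euclidean action, a direct computation
being difficult.

On a two-parameter family, $dM-TdS$ can always be written locally as one conjugate pair
wherever it is nonzero. A first law therefore says much more when the pair is defined
beforehand. We give such a definition and prove that
\be\label{main}
dM=TdS+\Phi\,dQ+\sum_i\big(\psi_i\,d\cN_i+\chi_i\,dp_i\big)\,,\qquad \psi_i=\frac1{8\pi n_i}\,,
\ee
in $D=2k+2$ dimensions, for all theories
\be\label{lag}
\bL=\frac1{16\pi}\big(\cL-F^2\big)\,\epsilon\,,\qquad F=d\bA\,,
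\ee
where $\cL$ is a polynomial in the Riemann tensor contracted with the metric. Here $S$ is the
Wald entropy, and $p_i$ are magnetic fluxes with potentials $\chi_i$. The proof uses the
Iyer-Wald formalism \cite{IW}, which has been applied to four-dimensional NUT solutions of
Einstein gravity in Refs. \cite{LLM,GG}. Treating NUT charges through the fibration by Killing
orbits is also an older idea; see Ref. \cite{BNS}. The new ingredients are an identity that
relates $\p\bL/\p n_i$ to the Noether charge, and a parity argument that controls the
divergences in all dimensions.

We begin with explicit solutions. Section \ref{s2} treats dyonic black holes in Lovelock
gravity, and Sec. \ref{s3} treats multi-NUT AdS black holes in Einstein gravity. In Sec.
\ref{s4} we prove Eq. (\ref{main}) in general and show that its geometric charges are those
found in the two examples. Section \ref{s5} passes to the other two schemes, and Sec. \ref{s6}
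concludes. The curvature is listed in the Appendix. Throughout, $\int^r$ is the termwise
primitive of an even Laurent polynomial with no added constant, $\fp$ is the constant term of
an expansion at large radius, and all NUT parameters are nonzero.

\section{$(2k+2)$-dimensional dyonic Taub-NUT spacetime in Lovelock gravity}\label{s2}

Let $\cL=\sum_{s=0}^k\alpha_s\cL_s$, where
$\cL_s=2^{-s}\delta^{A_1\cdots A_{2s}}_{B_1\cdots B_{2s}}R^{B_1B_2}{}_{A_1A_2}\cdots
R^{B_{2s-1}B_{2s}}{}_{A_{2s-1}A_{2s}}$. Einstein gravity has $\alpha_1=1$ and
$\alpha_{s\geq2}=0$, and the pressure is $P=\alpha_0/(16\pi)$. The fields are
\be\label{met1}
ds^2=-f e^2+\frac{dr^2}{f}+\rho^2\bar g\,,\qquad e=dt+2nA\,,\qquad
\bA=h(r)\,e-h_\infty dt\,,
\ee
with $\rho^2=r^2+n^2$ and $h_\infty=h(\infty)$. Here $(B,\bar g)$ is a compact K\"ahler manifold
of real dimension $2k$ with K\"ahler form $dA$. We put $U=\rho^{2k}$.

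Let $E_{AB}$ be the Lovelock tensor, normalized like the Einstein tensor. In the frame of the
Appendix, we need $E^1{}_1$ to be constant on $B$ and the base block to be
$E_{ab}=E_\perp(r)\delta_{ab}$. In Einstein gravity this holds for every K\"ahler-Einstein base.
For all $\alpha_s$ it holds, by Schur's lemma, when $B$ is locally flat, locally an irreducible
Hermitian symmetric space, or a product of identical such factors. Examples are
$\mathbb{CP}^k$ and $(S^2)^k$. We use no other property of $B$.

The base and the couplings will enter through two polynomials,
\be\label{HS}
\cH(z)=\frac1{16\pi}\sum_s\alpha_sv_s\,z^{k-s}\,,\qquad
\cS(z)=\frac14\sum_s s\,\alpha_sv_{s-1}\,z^{k-s+1}\,,\qquad v_s=\int_B\cL_s(\bar g)\,.
\ee
Thus $\cH(z)$ is the Lovelock action of $(B,z\bar g)$, and $v\equiv v_0$ is the volume of $B$.
For unit spheres, $v_s=(4\pi)^k2^sk!/(k-s)!$.

The local solutions are known \cite{CDFMS}, and the reduction to one integrable equation is
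familiar from Ref. \cite{BCHM}. We need a particular form of the first integral, so we give a
short derivation valid at every order. Regard $L_g=(\rho^{2k}/16\pi)\int_B\cL$ as a function of
$(r,f,f',f'')$, and for the moment let $\rho^2=br^2+n^2/b$ with $b>0$. Then
$\rho''=n^2/\rho^3$, so the curvature is boost invariant and $E^0{}_0=E^1{}_1$, $E^0{}_1=0$ for
every $f$. The Euler-Lagrange derivative of $L_g$ with respect to $f$ is proportional to
$E^0{}_0-E^1{}_1$. Hence
\be\label{null}
L_g=\cH(\rho^2)+\frac{d}{dr}\cF(r,f,f')\,,\qquad \cF(r,0,0)=0\,.
\ee
Differentiate this with respect to $b$ at $b=1$, where $\p_b\rho^2=r^2-n^2$. The right side
gives a total derivative. Up to a total derivative, the left side gives a constant multiple
of $(r^2-n^2)UE_\perp/\rho^2$. The Bianchi identity reads
\be\label{bianchi}
\big(UE^1{}_1\big)'=2krUE_\perp/\rho^2\,.
\ee
So $(r-n^2/r)(UE^1{}_1)'$ is a total derivative, and after an integration by parts so is
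$\rho^2UE^1{}_1/r^2$. If $\cR$ denotes the base block $R_{abcd}$ of the curvature, then
\[
-2E^1{}_1=\sum_s\alpha_s\Big[\cL_s(\cR)-4s(k-s+1)\Big(\frac{rf'}{2\rho^2}
+\frac{n^2f}{\rho^4}\Big)\cL_{s-1}(\cR)\Big]\,.
\]
The primitive is fixed by the coefficient of $f'$ and the value at $f=f'=0$. We find
$-v\rho^2UE^1{}_1/(8\pi r^2)=d\cW/dr$, with
\be\label{W}
\cW(r,f)=\int^r\!\Big(1+\frac{n^2}{x^2}\Big)\cH(x^2+n^2)\,dx
-\frac{U}{8\pi r}\sum_s s(k-s+1)\alpha_s\int_0^f\!d\tilde f\int_B\cL_{s-1}(\cR)\big|_{\tilde f}\,.
\ee

The Maxwell equation is $(Uh')'+4kn^2Uh/\rho^4=0$, with general solution
\be
h=\frac rU\Big[c+(2k-1)h_\infty\int^r\frac{U}{x^2}dx\Big]\,.
\ee
Define the electric flux and the two energy densities by
\[
\cQ(r)=-\frac{vUh'}{4\pi}\,,\qquad \cE_e=\frac{vUh'^2}{8\pi}\,,\qquad
\cE_m=\frac{kvn^2Uh^2}{2\pi\rho^4}\,,\qquad \cE=\cE_e+\cE_m\,,
\]
and let $Q_\infty=\fp\cQ=(2k-1)vc/(4\pi)$. The Maxwell equation gives
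\be\label{maxid}
(h\cQ)'=-2(\cE_e-\cE_m)\,,\qquad \cE'=\frac{r}{\rho^2}\big[(2k-4)\cE_m-2k\cE_e\big]\,.
\ee
The Maxwell stress tensor is conserved and has the same algebraic form as $E_{AB}$, so by Eq.
(\ref{bianchi}) only the $11$ equation has to be imposed. It reads $d\cW/dr=\rho^2\cE/r^2$, and
with Eq. (\ref{maxid}) it integrates to
\be\label{wheeler}
\cW(r,f)+\frac{\rho^2\cE}{r}-(k-1)\big(h\cQ-h_\infty Q_\infty\big)=M\,.
\ee

At fixed $f$ the function $\cW$ is odd in $r$. The Maxwell terms consist of an odd function of
order $r^{2k-3}$ and a remainder of order $r^{-2}$. Put $f=r^2u$ and divide by $r^{2k+1}$. At
$r=\infty$ the equation becomes $\Upsilon(u)=0$, where
\be\label{Ups}
\Upsilon(u)=\frac{v}{16\pi}\sum_s\frac{(2k)!}{(2k+1-2s)!}\,\alpha_s(-u)^s\,.
\ee
By the implicit function theorem, a simple root $u_0$ gives a solution analytic in $1/r$. Its
first odd term is $u_{2k+1}r^{-2k-1}$, and
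\be\label{Mu}
M=\Upsilon'(u_0)\,u_{2k+1}\,.
\ee
We show in Sec. \ref{s4c} that this constant is the conserved mass. We consider parameters for
which this branch of $f$ stays smooth and positive down to a simple zero $r_h>0$. Such
parameters exist. In Einstein gravity Eq. (\ref{wheeler}) is linear in $f$, so the implicit
function theorem on the compact interval $0\leq1/r\leq1/r_h$ continues each nonextremal AdS
black hole to small $\alpha_{s\geq2}$.

\subsection{Quantities at the horizon}

At $r_h$ the tensor $\cR$ is the intrinsic curvature of the horizon, so the Wald entropy has
the Jacobson-Myers form \cite{JM}. The temperature $T=f'(r_h)/(4\pi)$ follows from the $11$
equation at $f=0$:
\be\label{ST}
S=\cS(\rho_h^2)\,,\qquad 2r_hT\,\p_z\cS(\rho_h^2)=\cH(\rho_h^2)-\cE_h\,.
\ee
As in Ref. \cite{BGK}, we measure one Maxwell charge at the horizon and the other at infinity:
\be\label{em}
Q=\cQ(r_h)\,,\qquad \Phi=h(r_h)-h_\infty\,,\qquad p=2nh_\infty\,,\qquad
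\chi=\frac{Q_\infty-Q}{2n}\,.
\ee
Equation (\ref{wheeler}) at the horizon then gives
\be\label{ML}
M=\int^{r_h}\!\Big(1+\frac{n^2}{x^2}\Big)\cH(x^2+n^2)\,dx+\frac{\rho_h^2\cE_h}{r_h}
+(k-1)(\chi p-\Phi Q)\,.
\ee

\subsection{Consistent mass formulas of the Lovelock Taub-NUT spacetime}

Both mass formulas follow from the function
\be\label{G}
G=\int_0^{r_h}\cH(x^2+n^2)\,dx-TS+G_M\,,\qquad G_M=\tfrac12(\chi p-\Phi Q)\,.
\ee
With $\varphi=h-h_\infty$, the reduced Maxwell Lagrangian is
\[
L_M=\cE_e-\cE_m=\frac{vU}{8\pi}\Big[\varphi'^2-\frac{k(2n\varphi+p)^2}{\rho^4}\Big]\,.
\]
Equation (\ref{maxid}) shows that $G_M=-\fp\int_{r_h}^\infty L_M\,dr$. We have
$\p L_M/\p\varphi'=-\cQ$ and, on shell, $\p L_M/\p p=-\cQ'/(2n)$. The boundary term
$\cQ\,\delta\varphi$ has no constant term at infinity. Varying the integral therefore gives
\[
dG_M=-\cE_h\,dr_h-Q\,d\Phi+\chi\,dp+y\,dn
\]
for some function $y$. When $r_h$, $n$ and $p$ are scaled as lengths and $c$ as
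(length)$^{2k-1}$, the potential $\Phi$ is invariant and $G_M$ has degree $2k-1$. Thus
$ny=(2k-1)G_M+r_h\cE_h-\chi p$.

In $dG$ the coefficient of $dr_h$ now vanishes by Eq. (\ref{ST}). At fixed $r_h$ and $T$, the
operator $n\p_n$ acts on the first two terms of $G$ to give
\[
2n^2\int_0^{r_h}\p_z\cH\,dx-2n^2T\p_z\cS=n^2\int^{r_h}\frac{\cH}{x^2}\,dx+\frac{n^2\cE_h}{r_h}\,,
\]
by an integration by parts and Eq. (\ref{ST}). Hence
$dG=-SdT-Qd\Phi+\chi dp+Ydn+\sum_s\Psi_sd\alpha_s$, where
\begin{align}
nY&=n^2\int^{r_h}\frac{\cH(x^2+n^2)}{x^2}\,dx+\frac{\rho_h^2\cE_h}{r_h}
+\Big(k-\frac32\Big)\chi p-\Big(k-\frac12\Big)\Phi Q\,,\label{YL}\\
\Psi_s&=\frac{v_s}{16\pi}\int_0^{r_h}(x^2+n^2)^{k-s}dx-\frac s4\,v_{s-1}T\rho_h^{2(k-s+1)}\,.
\end{align}
Comparison with Eq. (\ref{ML}) shows that
\be\label{leg}
M=G+TS+\Phi Q+nY\,.
\ee
Set $\psi=1/(8\pi n)$ and $\cN=8\pi n^2Y$, so that $\psi\,d\cN=d(nY)+Ydn$. Differentiating Eq.
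(\ref{leg}) gives the first law, and Euler's theorem gives the integral formula:
\begin{align}
dM&=TdS+\Phi\,dQ+\psi\,d\cN+\chi\,dp+\sum_s\Psi_s\,d\alpha_s\,,\label{FLL}\\
(D-3)M&=(D-2)(TS+\psi\cN)+(D-3)\Phi Q+\chi p+2\sum_s(s-1)\alpha_s\Psi_s\,.\label{BSL}
\end{align}
All of $r_h$, $n$, $c$, $p$ and the couplings vary independently. The $s=0$ terms are $VdP$
and $-2VP$, with $V=v\int_0^{r_h}(x^2+n^2)^kdx$ at every Lovelock order.

For neutral solutions with $\alpha_{s\geq3}=0$, Eqs. (\ref{ML}) and (\ref{YL}) reproduce Ref.
\cite{Diez}, and for $k=1$ they reproduce Ref. \cite{HKM}. The first case beyond Gauss-Bonnet
gravity is $D=8$. For $B=(S^2)^3$ and $\alpha_1=1$,
\[
\cH=4\pi^2\big(\alpha_0z^3+6z^2+24\alpha_2z+48\alpha_3\big)\,,\qquad
\cS=16\pi^3\big(z^3+12\alpha_2z^2+72\alpha_3z\big)\,.
\]
At given $r_h$ and $n$, the cubic coupling adds $192\pi^2\alpha_3(r_h^2-n^2)/r_h$ to $M$ and
$-192\pi^2\alpha_3n^2/r_h$ to $\psi\cN$.

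\section{$(2k+2)$-dimensional multi-NUT AdS spacetime}\label{s3}

Next consider Einstein gravity with $P=k(2k+1)g^2/(8\pi)$. Let $B=\prod_iB_i$, where $B_i$ is
a compact K\"ahler manifold of complex dimension $k_i$, with metric $\bar g_i$ and K\"ahler form
$\Omega_i=dA_i$, and $\sum_ik_i=k$. The metric is
\be\label{met}
ds^2=-f(r)\,e^2+\frac{dr^2}{f(r)}+\sum_i\rho_i(r)^2\,\bar g_i\,,\qquad e=dt+2\sum_in_iA_i\,.
\ee
In this section $\mathrm{Ric}(\bar g_i)=\lambda_i\bar g_i$. The solutions of Mann and Stelea
\cite{MS} can be written as
\be\label{MS}
\rho_i^2=b_iz_i\,,\qquad z_i=r^2+\nu_i^2\,,\qquad n_i=b_i\nu_i\,,\qquad
f=\frac rU\Big[\int^r\frac{WU}{x^2}dx-\frac{8\pi M}{kv}\Big]\,.
\ee
Now $U=\prod_iz_i^{k_i}$, $v$ is the volume of $\sum_ib_i\bar g_i$, and
\be\label{constr}
W=\gamma+(2k+1)g^2r^2\,,\qquad \lambda_i/b_i=\gamma-(2k+1)g^2\nu_i^2\,,
\ee
with a constant $\gamma$. For a product of unit spheres and $g\neq0$, unequal $\nu_i^2$ thus
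require unequal sizes $b_i$. The shape of the boundary changes with the NUT parameters, which
does not happen in the case $g=0$ of Ref. \cite{WW22}. At the horizon,
\be
M=\frac{kv}{8\pi}\int^{r_h}\frac{WU}{x^2}dx\,,\qquad S=\frac{vU(r_h)}4\,,\qquad
T=\frac{W(r_h)}{4\pi r_h}\,.
\ee

We again take $G=\int_0^{r_h}\cH\,dx-TS$, where $\cH$ is the action of the metric
$\sum_i\rho_i^2\bar g_i$:
\[
\cH=\frac{vU}{16\pi}\Big(\sum_i\frac{2k_i\lambda_i}{\rho_i^2}+16\pi P\Big)\,,\qquad
vU=\prod_i\rho_i^{2k_i}\,\mathrm{vol}(\bar g_i)\,.
\]
Equation (\ref{constr}) says that $\lambda_i/\rho_i^2=W/z_i-(2k+1)g^2$. On the solutions,
therefore,
\be\label{Hid}
\cH=\frac{vWU}{8\pi}\sum_i\frac{k_i}{z_i}\,,\qquad
\rho_i^2\frac{\p\cH}{\p\rho_i^2}=\frac{k_iv}{16\pi}\,\frac{z_i}{x}\Big(\frac{WU}{z_i}\Big)'\,.
\ee
The first identity gives $\cH(r_h)=T\,\p S/\p r_h$, so $dr_h$ drops out of $dG$. Since
$\rho_i^2=b_ix^2+n_i^2/b_i$, a change of $n_i$ and $b_i$ gives $\delta\rho_i^2=b_ic_i(x)$, with
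\[
c_i=2\nu_i^2\,\frac{\delta n_i}{n_i}+(x^2-\nu_i^2)\,\frac{\delta b_i}{b_i}\,.
\]
By the second identity, its contribution to $\delta G$ is
\[
\sum_i\frac{k_iv}{16\pi}\bigg[\int_0^{r_h}\frac{c_i}{x}\Big(\frac{WU}{z_i}\Big)'dx
-\frac{c_iWU}{xz_i}\Big|_{r_h}\bigg]
=-\sum_i\frac{k_iv}{16\pi}\int^{r_h}\Big(\frac{c_i}{x}\Big)'\,\frac{WU}{z_i}\,dx\,.
\]
Using $(x-\nu_i^2/x)'=z_i/x^2$ and $\sum_ik_i\,\delta b_i/b_i=\delta v/v$, we obtain
$dG=-SdT+\sum_iY_idn_i+VdP-M\,dv/(2kv)$, where
\be\label{YE}
n_iY_i=\frac{k_iv\,\nu_i^2}{8\pi}\int^{r_h}\frac{WU}{x^2z_i}\,dx\,,\qquad
V=v\int_0^{r_h}U\,dx\,.
\ee
Equations (\ref{Hid}) and (\ref{YE}) also give $M=G+TS+\sum_in_iY_i$. With
$\psi_i=1/(8\pi n_i)$ and $\cN_i=8\pi n_i^2Y_i$, the mass formulas are
\begin{align}
dM&=TdS+\sum_i\psi_i\,d\cN_i+VdP-\frac{M}{2kv}\,dv\,,\label{FLE}\\
(D-3)M&=(D-2)\Big(TS+\sum_i\psi_i\cN_i\Big)-2VP\,.
\end{align}
The second follows from the first by scaling $r_h$, $\nu_i$ and $1/g$ at fixed $b_i$.

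The last term of Eq. (\ref{FLE}) is the work done by a conformal fluid in the boundary volume
$v$. Changes of shape at fixed volume cost no work. For $B=(S^2)^k$ we can normalize time so
that $v=(4\pi)^k$. This selects the unique $\gamma>(2k+1)g^2\max_i\nu_i^2$ with
$\prod_i[\gamma-(2k+1)g^2\nu_i^2]=1$. The last term then disappears, while
$r_h,\nu_1,\dots,\nu_k$ and $g$ remain free. Equal $\nu_i$, or $g=0$, give back the metrics of
Ref. \cite{WW22}.

\section{General $(2k+2)$-dimensional cases}\label{s4}

We now take any theory (\ref{lag}) and any smooth family of its solutions with metric
(\ref{met}) and potential
\be
\bA=\varphi(r)\,e+\sum_ip_iA_i\,.
\ee
The K\"ahler metrics $\bar g_i$ are fixed. The functions $f$, $\rho_i$ and $\varphi$ need not be
known. We assume the following.
\begin{enumerate}
\item[(i)] The functions are smooth and $\rho_i>0$ for $r\geq r_h$. The function $f$ has a simple
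zero at $r_h$ and is positive beyond it.
\item[(ii)] The functions $u=f/r^2$, $\sigma_i=\rho_i^2/r^2$ and $\varphi$ have asymptotic expansions
in powers of $1/r$, which can be differentiated termwise in $r$ and in the parameters. Their
limits are $u_0$, $b_i>0$ and $0$. Odd powers begin no earlier than $r^{-2k-1}$ in $u$ and
$\sigma_i$, and no earlier than $r^{1-2k}$ in $\varphi$.
\item[(iii)] The couplings and the boundary data $u_0$, $b_i$ are constant on the family.
\end{enumerate}
For $u_0>0$, assumption (ii) is the usual Fefferman-Graham pattern in even dimensions. It also
fixes the origin of $r$. The solutions of Secs. \ref{s2} and \ref{s3} satisfy (i) and (ii).

\subsection{Geometric definition of the charges}

We use the following results of Ref. \cite{IW}, with $\Pi^{ABCD}=\p\cL/\p R_{ABCD}$. On a
solution, $\delta\bL=d\Theta(\delta)$ for every variation. The form $\Theta$ is of first order
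in $\delta g$, with derivative term of the form $\Pi\,\nabla\delta g$. For every vector field
$\zeta$, on a solution,
\begin{align}
\Theta(\pounds_\zeta)-\iota_\zeta\bL&=d\bQ_\zeta\,,\label{IWid}\\
\bQ_\zeta&=-\frac{\epsilon_{AB}}{16\pi}\big(\Pi^{ABCD}\nabla_C\zeta_D
-2\zeta_D\nabla_C\Pi^{ABCD}\big)-\frac{\iota_\zeta\bA}{4\pi}\,{*F}\,.\nonumber
\end{align}
Here $\epsilon_{AB}$ is the volume form with two indices fixed, and the orientation is that
of $dt\wedge dr\wedge\mathrm{vol}_B$.

Let $\xi=\p_t$ and $\bQ=\bQ_\xi$, and split $\bQ=\bar\bQ+e\wedge\iota_\xi\bQ$. The forms
$\bar\bQ$ and $\iota_\xi\bQ$ are invariant under $\xi$ and annihilated by $\iota_\xi$. They are
smooth forms on the orbit space $\Sigma=[r_h,r_c]\times B$, where $r_c$ is a cutoff. Define
\be\label{Ydef}
Y_i(r_c)=-2\int_\Sigma\Omega_i\wedge\iota_\xi\bQ\,,\qquad
\chi_i(r_c)=\frac1{4\pi}\int_\Sigma\Omega_i\wedge\iota_\xi{*F}\,,\qquad q(r)=\int_B\bar\bQ\,.
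\ee
The Misner charges and the magnetic potentials are
\be\label{Ndef}
\cN_i=8\pi n_i^2\,Y_i\,,\qquad Y_i=\fp Y_i(r_c)\,,\qquad \chi_i=\fp\chi_i(r_c)\,.
\ee
This definition does not refer to strings. For a product of spheres, $\oint e=\pm4\pi n_i$
around the two poles of the $i$th factor. In that case $n_iY_i(r_c)$ is, up to orientation, the
flux of $\bQ$ through thin tubes around its Misner strings.

The other quantities are $T=f'(r_h)/(4\pi)$, the Wald entropy $S$, the potential
$\Phi=\varphi(r_h)$, and $Q=\cQ(r_h)$, where $\cQ(r)=-\frac1{4\pi}\int_B{*F}$ is taken with the
horizontal part of $*F$. Apart from the term with $\nabla_0\xi_1$, the gravitational terms of $q$
carry a factor $f$. Therefore $q(r_h)=TS+\Phi Q$. The mass is identified below.

\subsection{Consistent mass formulas in an arbitrary theory}

Define the reduced Lagrangian by $L\,dr=\int_B\iota_\xi\bL$, and let $I=-\int_{r_h}^{r_c}L\,dr$.
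Equation (\ref{IWid}) gives $d\bQ=-\iota_\xi\bL$, and hence $d\,\iota_\xi\bQ=0$. It follows that
$d\bar\bQ=-\iota_\xi\bL-2\sum_in_i\Omega_i\wedge\iota_\xi\bQ$. Integration over $\Sigma$ yields
\be\label{stokes}
q(r_c)=I+TS+\Phi Q+\sum_in_iY_i(r_c)\,.
\ee
We compute $\delta I$ by varying first $n_i$ and $p_i$, and then the radial functions.

\emph{Variation of $n_i$ and $p_i$.} For a local one-form $\beta$ on $B$, set
\[
\delta_\beta g_{AB}=\xi_A\beta_B+\xi_B\beta_A\,,\qquad \delta_\beta\bA=\varphi\,\beta\,.
\]
A change of $n_i$ at fixed radial functions is the case $\beta=2\,\delta n_iA_i$. If instead
$\beta=d\tau$ is exact, then $\delta_\beta=\pounds_{\tau\xi}$. We have
$\bQ_{\tau\xi}=\tau\bQ+C(d\tau)$, where $C(\beta)$ is algebraic, of the form $\Pi\,\xi\,\beta$.
Equation (\ref{IWid}) then gives $\Theta(\delta_{d\tau})=d\tau\wedge\bQ+dC(d\tau)$.

The expression $\Theta(\delta_\beta)-\beta\wedge\bQ-dC(\beta)$ is thus a linear first-order operator
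on $\beta$ that annihilates exact forms. At any point, every one-jet with $d\beta=0$ is the jet of
an exact form, so the operator is an algebraic function $Z(d\beta)$. Its derivative terms show
that $Z$ has the form $\Pi\,\xi\,d\beta$. Also $\beta\wedge d\bQ=-(\iota_\xi\beta)\bL=0$. Taking the
exterior derivative, we obtain $\delta_\beta\bL=d\beta\wedge\bQ+dZ(d\beta)$, that is,
\be\label{key}
\frac{\p\bL}{\p n_i}=2\,\Omega_i\wedge\bQ+2\,dZ(\Omega_i)\,.
\ee
The local potential $A_i$ no longer appears. Let $\eta_i(r)=2\int_B\iota_\xi Z(\Omega_i)$. This
contains two undifferentiated factors of $\xi$, so it is proportional to $f$ and vanishes at
$r_h$. Together with $\p\bL/\p p_i=-\Omega_i\wedge{*F}/(4\pi)$, we get
\be\label{dn}
-\int_{r_h}^{r_c}\frac{\p L}{\p n_i}dr=Y_i(r_c)+\eta_i(r_c)\,,\qquad
-\int_{r_h}^{r_c}\frac{\p L}{\p p_i}dr=\chi_i(r_c)\,.
\ee

\emph{Variation of the radial functions.} On a solution these change $L$ by $\theta'$, where
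\be
\theta=-\int_B\iota_\xi\Theta=\sum_{X=f,\rho_i,\varphi}
\Big[\big(L_{X'}-(L_{X''})'\big)\,\delta X+L_{X''}\,\delta X'\Big]\,,
\ee
and subscripts denote partial derivatives. The two expressions agree because both are linear
differential operators on $\delta X$ and they have the same $r$ derivative for all $\delta X$.

The lower limit contributes $\theta+L\,\delta r_h$ to $\delta I$. The $rr$ field equation, obtained
by varying a radial lapse, says that $\theta=L$ when $\delta X=X'$. So this contribution is
$\theta$ evaluated on the total changes of the horizon values of $X$ and $X'$. The total change
of $f$ is zero, that of $f'$ is $4\pi\delta T$, and that of $\varphi$ is $\delta\Phi$. By the
Appendix, $f''$ occurs only in $R^{01}{}_{01}$, so $L_{f''}=-S/(4\pi)$ at $r_h$. Also
$L_{\varphi'}=-Q$ there.

It remains to consider $\rho_i$. Let $w_{0i}$ and $w_{1i}$ be the eigenvalues of $R^{0a}{}_{0b}$ and
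$R^{1a}{}_{1b}$ on $B_i$. At $f=0$ the Appendix gives
\[
L_{\rho_i''}=0\,,\qquad L_{\rho_i'}-(L_{\rho_i''})'=\frac{f'}{2\rho_i}
\Big(\frac{\p L}{\p w_{1i}}-\frac{\p L}{\p w_{0i}}\Big)\,.
\]
The last bracket vanishes because the curvature, and with it $\Pi$, is boost invariant at the
horizon. The lower limit therefore contributes $-S\,\delta T-Q\,\delta\Phi$.

Inserting these results into the variation of Eq. (\ref{stokes}) gives an exact identity at
every cutoff:
\be\label{cut}
\Big[\delta q+\theta-\sum_i\eta_i\delta n_i\Big]_{r_c}=T\delta S+\Phi\,\delta Q
+\sum_i\big[n_i\,\delta Y_i+2Y_i\,\delta n_i+\chi_i\,\delta p_i\big]_{r_c}\,.
\ee
Since $n_i\delta Y_i+2Y_i\delta n_i=\delta(n_i^2Y_i)/n_i$, this explains why $\psi_i\propto1/n_i$ in
every theory.

\emph{Removal of the cutoff.} By the Appendix, each curvature component is a polynomial in
$u$, $\sigma_i^{\pm1}$, their derivatives with respect to $\ln r$, the ratios $n_i/r$, and the base
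curvatures divided by $r^2$. The gravitational part of the left side of Eq. (\ref{cut}) is
$r^{2k+1}$ times a polynomial of the same kind, linear in $\delta u$, $\delta\sigma_i$, their
derivatives, and $\delta n_i/r$. It is a radial flux, so it changes sign under the reflection
$r\to-r$ when $f$ and $\rho_i^2$ are even. Hence the terms built only from the even parts of $u$
and $\sigma_i$ contain only odd powers of $r$, and have no constant term.

Every other term contains an odd coefficient, and is bounded by assumption (ii). In its limit,
$n_i/r$, the base curvatures and the subleading even coefficients all drop out. Since
$\delta u_0=\delta b_i=0$, the limit is a linear combination of $\delta u_{2k+1}$ and
$\delta\sigma_{i,2k+1}$, the variations of the coefficients of $r^{-2k-1}$. The factors in this
combination depend only on $u_0$, $b_i$, the couplings and the fixed volume of $B$, so they are
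constant on the family. The limit is therefore $\delta M$, where $M$ is the same combination of
$u_{2k+1}$ and $\sigma_{i,2k+1}$.

When $n_i$, $p_i$ and the preceding even coefficients are fixed, the left side of Eq.
(\ref{cut}) is $\int_B(\delta\bQ-\iota_\xi\Theta)$ and it converges. So $M$ is the Iyer-Wald mass,
or equivalently the off-shell Abbott-Deser-Tekin mass \cite{KKY}, measured from the background
in which these odd coefficients vanish. The argument also shows that the formula for $M$ can
be read off from the planar case with $n_i=0$.

The Maxwell part of the left side is $\varphi\,\delta\cQ$. The even and odd parts of $\varphi$ are
$O(r^{-2})$ and $O(r^{1-2k})$, and those of $\delta\cQ$ are $O(1)$ and $O(r^{2k-3})$. The product
has no constant term. The same counting shows that the odd parts of the radial integrands of
$Y_i(r_c)$ and $\chi_i(r_c)$ are $O(r^{-3})$. No logarithms arise, all divergences are odd powers
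of $r_c$, and the finite parts (\ref{Ndef}) are well defined.

The constant term of Eq. (\ref{cut}) is now the first law,
\be\label{FL}
dM=TdS+\Phi\,dQ+\sum_i\Big(\frac{d\cN_i}{8\pi n_i}+\chi_i\,dp_i\Big)\,.
\ee
This proves Eq. (\ref{main}) for every theory (\ref{lag}) and every family obeying (i)--(iii).

Suppose next that the couplings $\alpha_j$ also vary, with (iii) holding for each fixed set of
them. The difference of the two sides of Eq. (\ref{FL}) vanishes when all $d\alpha_j=0$, so it
equals $\sum_j\Psi_jd\alpha_j$. This defines the potentials $\Psi_j$. Let $\alpha_j$ multiply a term
of degree $s_j$ in the curvature. If the family is closed under a change of the unit of length,
Euler's theorem gives
\be
(D-3)M=(D-2)\Big(TS+\sum_i\psi_i\cN_i\Big)+(D-3)\Phi Q+\sum_i\chi_ip_i
+2\sum_j(s_j-1)\alpha_j\Psi_j\,.
\ee

\subsection{Application to the explicit solutions}\label{s4c}

For the Lovelock solutions, Eq. (\ref{null}) shows that the gravitational part of $\theta$ is
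$\delta\cF$ when only $f$ varies. By the counting above, the finite part of $q+\cF$ can be
computed in the planar limit. There
\[
L_g=\frac{v}{16\pi}\sum_s\frac{(2k)!\,\alpha_s}{(2k+2-2s)!}\big[r^{2k+2-2s}(-f)^s\big]''\,,\qquad
q=-f'\,\frac{\p L_g}{\p f''}\,,
\]
so $q+\cF=r^{2k+1}[\Upsilon(u)-\Upsilon(0)]$. Its finite part is $\Upsilon'(u_0)u_{2k+1}$. By Eq.
(\ref{Mu}), the integration constant $M$ of Sec. \ref{s2} is the conserved mass.

Next, $\p\cF/\p f'=\p L_g/\p f''$ does not depend on $f'$, so $\cF=-TS$ at the horizon. Equation
(\ref{null}) then gives $\fp I=G-\fp\cF$, and the finite part of Eq. (\ref{stokes}) becomes
$M=G+TS+\Phi Q+nY$. Comparison with Eq. (\ref{leg}) shows that the flux (\ref{Ndef}) equals the
expression (\ref{YL}). In particular, the variable found by integration in Ref. \cite{Diez} is a
Noether flux, which answers the question raised there. The potential $\chi$ agrees with Eq.
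(\ref{em}) because $\p L_M/\p p=-\cQ'/(2n)$.

For the Einstein solutions of Sec. \ref{s3}, $\Pi^{01ab}=0$ and so $\eta_i=0$. At fixed radial
functions the Ricci scalar depends on $n_i$ through $2k_ifn_i^2/\rho_i^4$. Equation (\ref{dn}) gives
\[
n_iY_i(r_c)=-\frac{k_iv\nu_i^2}{4\pi}\int_{r_h}^{r_c}\frac{Uf}{z_i^2}\,dr
=\frac{k_iv\nu_i^2}{8\pi}\bigg[\frac{Uf}{rz_i}\Big|_{r_c}
-\int_{r_h}^{r_c}\frac{WU}{r^2z_i}\,dr\bigg]\,,
\]
where we used $(Uf/r)'=WU/r^2$. The finite part is Eq. (\ref{YE}). So Eq. (\ref{FLE}) contains
the same geometric charges, and for this family it extends Eq. (\ref{FL}) to variable $b_i$.

\section{The modified mass and the secondary hair $J_n$}\label{s5}

The fluxes $Y_i$ also define the variables of the modified-mass schemes. Omitting the Maxwell
terms, which are unchanged, Eq. (\ref{FL}) is equivalent to each of
\be
d\Big(M-\sum_in_iY_i\Big)=TdS+\sum_iY_i\,dn_i\,,\qquad
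d\Big(M-2\sum_in_iY_i\Big)=TdS+\sum_i\frac{n_i}2\,d(-2Y_i)\,.
\ee
The first has the form used in Ref. \cite{AE}, and the second that of Refs. \cite{LLM,CLL}. For
four-dimensional Taub-NUT-AdS, Eq. (\ref{YL}) gives $-2Y=n[1+3g^2(n^2-r_h^2)]/r_h$, which is the
NUT charge of Ref. \cite{CLL}. Equation (\ref{Ndef}) defines this charge directly in all the
theories considered here, with no undetermined function of $n$.

Finally, consider the neutral Lovelock solutions. By Eq. (\ref{ML}), $X=r_hM$ is a polynomial in
$\rho_h^2$ and $n^2$. With $J_n=Mn$ we obtain the squared-mass formula
\be
M^2=\frac{X(\rho_h^2,n^2)^2+J_n^2}{\rho_h^2}\,,\qquad S=\cS(\rho_h^2)\,.
\ee
Equations (\ref{ST}) and (\ref{ML}) give $T\,\p S/\p r_h=(1-n^2/\rho_h^2)\,\p M/\p r_h$. The one-form
$dM-TdS-\omega_hdJ_n$ therefore has no $dr_h$ component if $\omega_h=n/(r_h^2+n^2)$. Reading off
its other components and applying Euler's theorem, we find
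\begin{align}
dM&=TdS+\omega_h\,dJ_n+\hat\psi\,dn+\sum_s\hat\Psi_s\,d\alpha_s\,,\\
(D-3)M&=(D-2)(TS+\omega_hJ_n)+\hat\psi\,n+2\sum_s(s-1)\alpha_s\hat\Psi_s\,,
\end{align}
where, with derivatives taken at fixed $r_h$,
\[
\hat\psi=\frac{r_h^2}{\rho_h^2}\frac{\p M}{\p n}-\frac{n\,\cH(\rho_h^2)}{r_h}-\omega_hM\,,\qquad
\hat\Psi_s=\frac{r_h^2}{\rho_h^2}\frac{\p M}{\p\alpha_s}-T\frac{\p S}{\p\alpha_s}\,.
\]
The expression for $\omega_h$ does not depend on the couplings. For $\alpha_1=1$,
$\alpha_{s\geq2}=0$ and $B=(S^2)^k$ these are the main formulas of Ref. \cite{WW22}, with
$N=k(4\pi)^{k-1}n$, $\psi_h\,dN=\hat\psi\,dn$ and thermodynamic volume $16\pi\hat\Psi_0$.

\section{Conclusions and outlooks}\label{s6}

We have derived the first law of Lorentzian NUT black holes from general covariance, in all
even dimensions and for all Lagrangians (\ref{lag}). It has the standard form and uses no
redundant variable. The Misner potentials are independent of the theory, and the Misner
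charges are the fluxes (\ref{Ndef}). The divergences noted in Ref. \cite{WW23} are odd powers of
the cutoff and do not affect the finite part of the exact identity (\ref{cut}). For dyonic
Lovelock black holes and multi-NUT AdS black holes, all quantities follow in closed form from
the action of the base metric.

The general law applies to solutions that obey (i)--(iii). We have not proved that such
solutions exist outside the explicit families, for example with unequal NUT parameters in
Lovelock or Einstein-Maxwell theory. Rotation, parity-odd couplings and massive modes with a
slower falloff are not covered, and in odd dimensions the parity argument would have to be
replaced. The dual mass sought in Ref. \cite{WW22} was not needed here, and we leave its
definition open.

\appendix
\section{Curvature of the multi-NUT metric}

For the metric (\ref{met}) take $e^0=\sqrt f\,e$, $e^1=dr/\sqrt f$, and an orthonormal coframe
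$e^a$ of $\sum_i\rho_i^2\bar g_i$. Define the block-diagonal matrices
\[
\mathsf K=\bigoplus_i\frac{\rho_i'}{\rho_i}\,\mathbf 1\,,\qquad
\mathsf N=\bigoplus_i\frac{n_i}{\rho_i^2}\,\Omega_i\,,
\]
where $\Omega_i$ is written in a frame orthonormal for $\bar g_i$, so that $\Omega_i^2=-\mathbf 1$.
The connection forms are
\[
\omega^0{}_1=\tfrac12f'e\,,\quad \omega^a{}_1=\sqrt f\,\mathsf K_{ab}e^b\,,\quad
\omega^0{}_a=\sqrt f\,\mathsf N_{ab}e^b\,,\quad
\omega_{ab}=\bar\omega_{ab}+\sqrt f\,\mathsf N_{ab}e^0\,.
\]
Both matrices are parallel on $B$. The structure equations then give, up to the symmetries of
the Riemann tensor, the nonzero components
\begin{align*}
R^{01}{}_{01}&=-\tfrac12f''\,,\qquad R^0{}_{1ab}=2R^0{}_{a1b}=(f\mathsf N)'_{ab}\,,\\
R^{0a}{}_{0b}&=\big(-\tfrac12f'\mathsf K+f\mathsf N^2\big)_{ab}\,,\qquad
R^{1a}{}_{1b}=\big(-\tfrac12f'\mathsf K-f\mathsf K'-f\mathsf K^2\big)_{ab}\,,\\
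R_{abcd}&=\bar R_{abcd}-f\big(\mathsf K_{ac}\mathsf K_{bd}-\mathsf K_{ad}\mathsf K_{bc}\big)
+f\big(\mathsf N_{ac}\mathsf N_{bd}-\mathsf N_{ad}\mathsf N_{bc}+2\mathsf N_{ab}\mathsf N_{cd}\big)\,.
\end{align*}
Here $\bar\omega$ and $\bar R$ belong to $\sum_i\rho_i^2\bar g_i$ at fixed $r$. The curvature is
unchanged when $e^0$ and $e^1$ are both reversed, so the Lovelock tensor has $E_{0a}=E_{1a}=0$. It
is invariant under boosts in the $01$ plane exactly when $R^{0a}{}_{0b}=R^{1a}{}_{1b}$, that is,
when $f\,(\rho_i''-n_i^2/\rho_i^3)=0$ for all $i$. This holds at a horizon for arbitrary $\rho_i$,
and everywhere if $\rho_i^2=b_ir^2+n_i^2/b_i$.

\begin{thebibliography}{99}
\bibitem{Taub} A. H. Taub, Ann. Math. \textbf{53}, 472 (1951).
\bibitem{NUT} E. Newman, L. Tamburino, and T. Unti, J. Math. Phys. \textbf{4}, 915 (1963).
\bibitem{WW19} S.-Q. Wu and D. Wu, Phys. Rev. D \textbf{100}, 101501(R) (2019).
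\bibitem{HKM} R. A. Hennigar, D. Kubiz\v n\'ak, and R. B. Mann, Phys. Rev. D \textbf{100}, 064055 (2019).
\bibitem{BGK} A. Ballon Bordo, F. Gray, and D. Kubiz\v n\'ak, JHEP \textbf{07} (2019) 119.
\bibitem{BGHK} A. Ballon Bordo, F. Gray, R. A. Hennigar, and D. Kubiz\v n\'ak,
Class. Quantum Grav. \textbf{36}, 194001 (2019).
\bibitem{AE} A. Awad and S. Eissa, Phys. Rev. D \textbf{105}, 124034 (2022).
\bibitem{LLM} H.-S. Liu, H. L\"u, and L. Ma, Thermodynamics of Taub-NUT and Plebanski solutions,
arXiv:2208.05494.
\bibitem{WW22} D. Wu and S.-Q. Wu, Consistent mass formulas for higher even-dimensional Taub-NUT
spacetimes and their AdS counterparts, Phys. Rev. D \textbf{108}, 064034 (2023), arXiv:2209.01757.
\bibitem{WW23} S.-Q. Wu and D. Wu, Consistent mass formulas for higher even-dimensional
Reissner-Nordstr\"om-NUT-AdS spacetimes, arXiv:2306.00062.
\bibitem{Diez} B. Diez, Thermodynamics of Lorentzian Taub-NUT spacetimes in Einstein-Gauss-Bonnet
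AdS gravity, arXiv:2609.13036.
\bibitem{CLL} Y.-Q. Chen, H.-S. Liu, and H. L\"u, Cubic curvature corrections to Taub-NUT-AdS black
holes and their thermodynamics, arXiv:2611.12482.
\bibitem{IW} V. Iyer and R. M. Wald, Phys. Rev. D \textbf{50}, 846 (1994).
\bibitem{GG} M. Godazgar and S. Guisset, Phys. Rev. D \textbf{106}, 024022 (2022).
\bibitem{BNS} G. Bossard, H. Nicolai, and K. S. Stelle, Gen. Relativ. Gravit. \textbf{41}, 1367 (2009).
\bibitem{CDFMS} C. Corral, B. Diez, D. Flores-Alfonso, N. Merino, and L. Sanhueza, Inhomogeneous
metrics on complex bundles in Lovelock gravity, arXiv:2504.11562.
\bibitem{BCHM} P. Bueno, P. A. Cano, R. A. Hennigar, and R. B. Mann, JHEP \textbf{10} (2018) 095.
\bibitem{JM} T. Jacobson and R. C. Myers, Phys. Rev. Lett. \textbf{70}, 3684 (1993).
\bibitem{MS} R. B. Mann and C. Stelea, Phys. Lett. B \textbf{634}, 448 (2006).
\bibitem{KKY} W. Kim, S. Kulkarni, and S.-H. Yi, Phys. Rev. Lett. \textbf{111}, 081101 (2013).
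\end{thebibliography}

\end{document}
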